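\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\pa}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\bD}{\mathbf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

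\title[Asymptotic completeness with relativistic kinetic energy]{Asymptotic completeness for $N$ repelling relativistic particles in an external field in $\R^d$: $d\ge1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove asymptotic completeness for any number of quantum particles with relativistic kinetic energy, arbitrary short-range external potentials and repulsive short-range pair potentials. There is no restriction on the dimension, the positive masses or the size of the potentials. All bound-state channels are included, and no spectral assumption is made on subsystems. The result holds for a class of convex dispersion relations. The difficulty is that the total momentum of a cluster does not determine its velocity, so Graf's propagation estimate is unavailable. We replace it by a Morawetz estimate, obtained by testing the momentum balance law against a weight built from the Legendre transform of the dispersion relation. This estimate yields the asymptotic velocity and the separation of clusters. A virial argument then identifies the states of zero asymptotic velocity with the bound states.
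\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{semirelativistic $N$-body Schr\"odinger equation} describes quantum particles which have relativistic kinetic energy and interact through potentials. Let $x=(x_1,\dots,x_N)\in\R^{dN}$ and $m_1,\dots,m_N>0$. The equation is
\begin{equation}\label{eq}
\begin{cases}
\ii\pa_t\psi_t=H\psi_t,\qquad t\in\R,\\
\psi_0=\psi\in L^2(\R^{dN}),
\end{cases}
\end{equation}
where
\begin{equation}\label{Hrel}
H=\sum_{i=1}^N\Big(\sqrt{m_i^2-\Delta_{x_i}}-m_i+U_i(x_i)\Big)+\sum_{i<j}W_{ij}(x_i-x_j).
\end{equation}

Such operators are a standard model for atoms and molecules with fixed nuclei and fast electrons; see Herbst \cite{He} and Lieb--Yau \cite{LY}. In this interpretation $U_i$ is the attraction of the nuclei and $W_{ij}$ is the repulsion between electrons.

The basic dynamical question is \emph{asymptotic completeness}. It asks whether every solution resolves, for large times, into bound clusters which move freely. For the kinetic energy $p^2/2m$ the answer is known. The proofs use the fact that the velocity of a cluster is its total momentum divided by its mass, and is therefore unaffected by internal forces. This fails for \eqref{Hrel}: collisions inside a cluster conserve its momentum but change the sum of the velocities, however they are weighted.

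\subsection{The Hamiltonian and its channels}

We treat the more general operator
\begin{equation}\label{H}
H=H_0+V,\qquad H_0=\sum_im_i\,\omega(p_i/m_i),\qquad V=\sum_iU_i(x_i)+\sum_{i<j}W_{ij}(x_i-x_j),
\end{equation}
where $p_i=-\ii\nabla_{x_i}$. We assume the following.
\begin{itemize}
\item[(H1)] $\omega\in C^\infty(\R^d;\R)$, $\omega(0)=0$ and $\nabla\omega(0)=0$. The Hessian $D^2\omega$ is positive definite at every point, and all derivatives of $\omega$ of positive order are bounded.
\item[(H2)] $U_i,W_{ij}\in C^1(\R^d;\R)$. For some $\sigma\in(0,1]$, these functions and their gradients are $O(\la z\ra^{-1-\sigma})$.
\item[(H3)] Each $W_{ij}(z)$ is a nonincreasing function of $|z|$.
\end{itemize}
The choice $\omega(k)=\sqrt{1+|k|^2}-1$ gives \eqref{Hrel}. By (H3),
\begin{equation}\label{w}
W_{ij}\ge0,\qquad w_{ij}(z):=-z\cdot\nabla W_{ij}(z)\ge0,\qquad \nabla W_{ij}(z)=-w_{ij}(z)\frac{z}{|z|^2}.
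\end{equation}

A channel is labelled by the set $S\subset\cN:=\{1,\dots,N\}$ of particles which remain bound. Let
\[
h_S=\sum_{i\in S}\big(m_i\omega(p_i/m_i)+U_i\big)+\sum_{i<j,\ i,j\in S}W_{ij}
\]
act on the variables $(x_i)_{i\in S}$, and put
\[
H_S=h_S+\sum_{i\notin S}m_i\omega(p_i/m_i),\qquad \Pi_S=\one_{\rm pp}(h_S)\otimes1.
\]
Here $\one_{\rm pp}$ is the projection onto the closed span of the eigenvectors, and $h_\emptyset=0$, $\Pi_\emptyset=1$. The wave operators are
\begin{equation}\label{wave}
\Omega_S^\pm=\slim_{t\to\pm\infty}e^{\ii tH}e^{-\ii tH_S}\Pi_S .
\end{equation}
In particular $\Omega^\pm_\cN=\one_{\rm pp}(H)$.

\subsection{Known results}

For quadratic kinetic energy, Lavine \cite{La1,La2} proved completeness of repulsive systems by positive commutators. Iorio--O'Carroll \cite{IO} treated weak potentials. The general short-range problem was solved by Sigal--Soffer \cite{SS}. Other proofs were given by Graf \cite{Gr} and Yafaev \cite{Ya}, and Derezi\'nski \cite{De3} included Coulomb forces. The book \cite{DG} describes this theory in terms of the asymptotic velocity of \cite{De2}.

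For nonquadratic, or \emph{dispersive}, kinetic energy, the one-body problem is well understood; see Simon \cite{Si}. For many particles, the essential spectrum in the relativistic case was determined by Lewis--Siedentop--Vugalter \cite{LSV}. Mourre estimates for certain classes of dispersive systems are due to Derezi\'nski \cite{De1} and G\'erard \cite{Ge}. Zieli\'nski \cite{Zi} proved completeness for dispersive charge transfer models. Completeness of dispersive many-body systems is a long-standing problem, which also arises in quantum field theory; see Dybalski--G\'erard \cite{DyG}. We know of no earlier completeness theorem for \eqref{Hrel} which allows arbitrary $N$, large pair potentials and bound states.

\subsection{Balance law, Morawetz estimate and virial estimate}

Write
\[
y_i=x_i/t,\qquad k_i=p_i/m_i,\qquad v_i=\nabla\omega(k_i),\qquad P=(\nabla\omega)^{-1}.
\]
Along a classical trajectory one has
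\begin{equation}\label{classical}
\begin{aligned}
&t\frac{d}{dt}\sum_im_i\Big[y_i\cdot\big(k_i-P(y_i)\big)+\omega(P(y_i))\Big]\\
&\qquad=\sum_im_i\big(k_i-P(y_i)\big)\cdot(v_i-y_i)+\sum_{i<j}w_{ij}-\sum_ix_i\cdot\nabla U_i .
\end{aligned}
\end{equation}
The expression in brackets is $y_i\cdot k_i-\omega^*(y_i)$, where $\omega^*$ is the Legendre transform of $\omega$. The first sum on the right is nonnegative by convexity, and the second by repulsion. The third has no sign.

We remove the third sum by a weight which behaves like a small power of $|y_i|$ near the origin. This gives a Morawetz estimate for each single particle. A separate virial argument treats the states in which all particles travel a distance $o(t)$. The two steps are
\[
\boxed{\text{Morawetz estimate}\Longrightarrow\text{asymptotic velocity and separation of clusters}}
\]
and
\[
\boxed{\text{virial estimate}\Longrightarrow\text{states of zero velocity are bound states}}.
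\]

The use of propagation estimates and of the asymptotic velocity follows \cite{SS,Gr,De2}. The localized comparison of two flows goes back to Deift--Simon \cite{DS}, and the use of the sign of $w_{ij}$ to Lavine. The ingredients specific to dispersive systems are the multipliers \eqref{mult} and \eqref{corr}.

\subsection{Structural features used in the proof}

First, the angle between $k_i-P(y_i)$ and $v_i-y_i$ is uniformly acute when $y_i$ stays away from the maximal speed. Positivity in \eqref{classical} therefore survives a slightly anisotropic multiplier. This is why we flatten the multiplier only by a small power.

Second, the weight is a function of $\omega(P(y_i))$. For this choice all terms which are linear in $v_i-y_i$ cancel. Such terms would not be integrable in time.

Third, the Lagrangians $m_i\omega^*$ of the particles are proportional. This gives many functions of $x/t$ whose associated momentum observables are unchanged by a collision, up to an error controlled by $w_{ij}/t$.

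\subsection{Main results}

\begin{theorem}\label{main}
Let $d,N\ge1$ and assume {\rm(H1)--(H3)}. Then the wave operators \eqref{wave} exist, their ranges are mutually orthogonal, and for either sign
\[
L^2(\R^{dN})=\bigoplus_{S\subset\cN}\Ran\Omega_S^\pm .
\]
\end{theorem}

\begin{corollary}\label{cor}
Under {\rm(H1)--(H3)}, $H$ has no singular continuous spectrum. The scattering operator $\big((\Omega_S^+)^*\Omega_{S'}^-\big)_{S,S'\ne\cN}$ is unitary on $\bigoplus_{S\ne\cN}\Ran\Pi_S$. If all $U_i$ vanish, then $\Omega_\emptyset^\pm$ are unitary.
\end{corollary}

\begin{remark}
The subsystems may have embedded eigenvalues, threshold eigenvalues or threshold resonances. The theorem does not settle the dispersive problem for all potentials. Attractive pair potentials, which can bind moving clusters, are not covered. Neither are Coulomb tails or local singularities.
\end{remark}

Theorem \ref{main} rests on the following a priori estimate.

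\begin{theorem}\label{apriori}
Assume {\rm(H1)--(H3)}. Let $E\ge0$ and $\zeta\in C_c^\infty(\R^d\setminus\{0\})$. For every $i$ and every $\psi\in\Ran\one_{(-\infty,E]}(H)$,
\[
\int_1^\infty\Big(\big\|\zeta(y_i)(v_i-y_i)\psi_t\big\|^2+\sum_{j\ne i}\big\|\zeta(y_i)w_{ij}^{1/2}\psi_t\big\|^2\Big)\frac{dt}t\le C\|\psi\|^2 .
\]
\end{theorem}

Section \ref{s2} collects the calculus we need. Section \ref{s3} excludes speeds close to the maximal one, and Section \ref{s4} proves Theorem \ref{apriori}. Section \ref{s5} compares two flows. Section \ref{s6} treats the states which do not split into clusters. Section \ref{s7} concludes by induction on $N$.

\section{Preliminaries}\label{s2}

\subsection{Notations}

We work with $t\ge1$. Negative times follow by complex conjugation, which replaces $\omega(k)$ by $\omega(-k)$ and preserves (H1). We write $y,k,p,v$ for the vectors in $\R^{dN}$ with components $y_i,k_i,p_i,v_i$. The potentials $W_{ij}$ and $w_{ij}=w_{ji}$ are evaluated at $x_i-x_j$. We put $\la A\ra_t=\la\psi_t,A\psi_t\ra$.

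By (H1), $1+\omega(k_i)\sim\la k_i\ra$. Hence $H$ is self-adjoint on the Sobolev space $H^1$ and bounded below. For $E\ge0$ let $\cH_E=\Ran\one_{(-\infty,E]}(H)$. For $\psi\in\cH_E$,
\[
\sup_t\|\psi_t\|_{H^1}\lesssim\|\psi\|.
\]
Constants may depend on $H$, $E$ and fixed cutoff functions, but not on $t$ or $\psi$.

We write $\mathcal O(t^{-\alpha})$ for a sesquilinear form bounded by $Ct^{-\alpha}\|\cdot\|_{H^1}\|\cdot\|_{H^1}$. A form $A(t)$ is called \emph{integrable} if
\[
\int_1^\infty|\la A(t)\ra_t|\,\frac{dt}t\lesssim\|\psi\|^2\qquad\text{for all }\psi\in\cH_E .
\]
Every $\mathcal O(t^{-\alpha})$ with $\alpha>0$ is integrable.

\subsection{Commutator estimates}

Let $\mathcal S^r$ be the class of smooth functions $a(y,k)$ whose derivatives of all orders, including order zero, are $O(\la k\ra^r)$. Let $\Op(a)$ be the Weyl quantization of $a(x/t,(p_i/m_i)_i)$. After a dilation this is the semiclassical quantization with parameter $1/t$.

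We use the composition theorem, $L^2$ boundedness and the sharp G\aa rding inequality \cite[Chapter 4]{Zw}, in the following form. If $a\in\mathcal S^2$, then $\Op(a)=\mathcal O(1)$. Moreover,
\begin{align}
\Op(a)\Op(b)&=\Op(ab)+\mathcal O(t^{-1}),&&a\in\mathcal S^r,\ b\in\mathcal S^{2-r},\label{prod}\\
\ii[H_0,\Op(a)]&=t^{-1}\Op(v\cdot\nabla_ya)+\mathcal O(t^{-2}),&&a\in\mathcal S^1,\label{comm}\\
\Op(a)&\ge\mathcal O(t^{-1}),&&a\in\mathcal S^2,\ a\ge0.\label{garding}
\end{align}
The last statement follows from the usual one applied to $\la k\ra^{-2}a$. All constants are bounded by finitely many seminorms of the symbols. By \eqref{garding}, if $0\le b\lesssim a$ and $\Op(a)$ is integrable, then so is $\Op(b)$.

Since $\omega$ is Lipschitz, $\|[H_0,e^{\ii\xi\cdot y}]\|\lesssim|\xi|/t$. Fourier inversion gives
\begin{equation}\label{c1}
\|[H,G(y)]\|\lesssim t^{-1}
\end{equation}
whenever $G$ is a smooth compactly supported function of some linear coordinates of $y$. Also, let $H'$ be a second Hamiltonian with the same $H_0$, and let $f\in C_c^\infty(\R)$. Fourier inversion and Duhamel's formula give
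\begin{equation}\label{c2}
\|f(H')G-Gf(H)\|\lesssim\|H'G-GH\| .
\end{equation}

\subsection{The balance law}

Put $\bD A=\pa_tA+\ii[H,A]$.

\begin{lemma}\label{lembal}
Let $a=\sum_iY_i(t,y)\cdot p_i+c(t,y)$ be real, with $a$, $\pa_ta$ and $y\cdot\nabla_ya$ in $\mathcal S^1$. Then, as forms on $H^1$,
\begin{equation}\label{bal}
\begin{aligned}
t\,\bD\Op(a)={}&\Op\big(t\pa_ta+(v-y)\cdot\nabla_ya\big)-t\sum_iY_i\cdot\nabla U_i\\
&-t\sum_{i<j}(Y_i-Y_j)\cdot\nabla W_{ij}+\mathcal O(t^{-1}).
\end{aligned}
\end{equation}
The constant in the remainder is bounded by finitely many seminorms of $a(t)$.
\end{lemma}

\begin{proof}
Combine \eqref{comm} with $\pa_ty=-y/t$ and with the exact identity $\ii[V,\Op(a)]=-\sum_iY_i\cdot\nabla_{x_i}V$. Both $H$ and $\Op(a)$ map $H^1$ to $L^2$, so the formula extends from Schwartz functions to $H^1$.
\end{proof}

\subsection{Convexity and uncertainty}

\begin{lemma}\label{lemconv}
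The map $\nabla\omega$ is a diffeomorphism of $\R^d$ onto a bounded open convex set $\cV\ni0$. Let $P$ be its inverse. For $y$ in a compact subset of $\cV$, $k\in\R^d$ and $s=|k-P(y)|$,
\begin{equation}\label{angle}
|\nabla\omega(k)-y|\lesssim\min(s,1),\qquad (k-P(y))\cdot(\nabla\omega(k)-y)\gtrsim s\min(s,1).
\end{equation}
\end{lemma}

\begin{proof}
By (H1), $\nabla\omega$ is a bounded injective local diffeomorphism. Its range lies between the convex set $\{\omega^*<\infty\}$ and the interior of that set. Being open, it equals the interior.

The first inequality holds because $\nabla\omega$ and $D^2\omega$ are bounded. For the second, write $k=P(y)+sn$ with $|n|=1$. Then
\[
n\cdot(\nabla\omega(k)-y)=\int_0^sn\cdot D^2\omega(P(y)+rn)n\,dr .
\]
The integrand is positive, and it is bounded below for $r\le1$.
\end{proof}

\begin{lemma}\label{lemunc}
For $i<j$, $\|W_{ij}\one_{\{|k_i-k_j|\le\delta\}}\|\to0$ as $\delta\to0$.
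\end{lemma}

\begin{proof}
Up to a constant factor, $x_i-x_j$ and $k_i-k_j$ are conjugate variables. The Hilbert--Schmidt bound in these variables gives
\[
\|\one_{\{|x_i-x_j|\le R\}}\one_{\{|k_i-k_j|\le\delta\}}\|\lesssim(R\delta)^{d/2}.
\]
The claim follows since $W_{ij}$ is bounded and vanishes at infinity.
\end{proof}

\section{Maximal velocity estimate}\label{s3}

The map $P$ is singular on $\pa\cV$, which in the relativistic case is the sphere $|y|=1$. We first show that a state of bounded energy stays away from this boundary.

\begin{lemma}\label{lemmax}
For each $E\ge0$ there is a compact neighborhood $K\subset\cV$ of $0$ with the following property. For every nonnegative $\kappa\in C_c^\infty(\R^d\setminus K)$ and every $i$, the form $\Op(\kappa(y_i)\la k_i\ra)$ is integrable.
\end{lemma}

\begin{proof}
Let $\Lambda=2(E+1+\|V\|_\infty)/\min_jm_j$. For a unit vector $n$ put $\beta(n)=\sup_{z\in\cV}n\cdot z$. The compact set $\nabla\omega(\{\omega\le\Lambda\})$ has distance $2\gamma>0$ from $\pa\cV$. Considering $\omega\le\Lambda$ and $\omega>\Lambda$ separately, we get
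\begin{equation}\label{vel}
n\cdot v_i\le\beta(n)-2\gamma+\frac{2\gamma}\Lambda\,\omega(k_i).
\end{equation}
Set
\[
K=\{z:\ n\cdot z\le\beta(n)-\gamma\text{ for all unit vectors }n\}.
\]
This is a compact neighborhood of $0$ contained in $\cV$.

Fix $n$ and $\delta>0$. Let $\vartheta\in C_c^\infty(\R)$ be real and supported in $[\beta(n)-\gamma+\delta,\infty)$. Put $u=\vartheta(n\cdot y_i)\psi_t$ with $\psi\in\cH_E$. Choose $f\in C_c^\infty((-\infty,E+1))$ with $0\le f\le1$ and $f(H)=1$ on $\cH_E$. By \eqref{c1} and \eqref{c2}, $\|u-f(H)u\|\lesssim t^{-1}\|\psi\|$ and $\|Hu\|\lesssim\|\psi\|$. Since $m_i\omega(k_i)\le H+\|V\|_\infty$, it follows that
\begin{equation}\label{kin}
\la u,\omega(k_i)u\ra\le\frac\Lambda2\|u\|^2+Ct^{-1}\|\psi\|^2 .
\end{equation}

Let $G$ be a primitive of $\vartheta^2$. By \eqref{bal}, \eqref{prod}, \eqref{vel} and \eqref{kin},
\[
-t\frac d{dt}\la G(n\cdot y_i)\ra_t\ge\la u,n\cdot(y_i-v_i)u\ra-Ct^{-1}\|\psi\|^2\ge\delta\|u\|^2-Ct^{-1}\|\psi\|^2 .
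\]
Since $G$ is bounded, $\int_1^\infty\|u\|^2dt/t\lesssim\|\psi\|^2$. Using \eqref{kin} again, we see that $\Op\big(\vartheta(n\cdot y_i)^2(1+\omega(k_i))\big)$ is integrable. By compactness of $\supp\kappa$, the symbol $\kappa(y_i)\la k_i\ra$ is bounded by a finite sum of such symbols.
\end{proof}

The lemma remains true if $K$ is enlarged inside $\cV$. Fix $\chi\in C_c^\infty(\cV)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. From now on $P$ denotes a function in $C_c^\infty(\R^d;\R^d)$ which agrees with $(\nabla\omega)^{-1}$ near $\supp\chi$. Define
\begin{equation}\label{q}
s_i=|k_i-P(y_i)|,\qquad q_i=\frac{s_i^2}{\sqrt{1+s_i^2}}\in\mathcal S^1 .
\end{equation}
Then $q_i\sim s_i\min(s_i,1)$.

\section{Morawetz estimate}\label{s4}

\begin{proposition}\label{mor}
Let $\zeta\in C_c^\infty(\R^d\setminus\{0\})$ be nonnegative. Then $\Op(\zeta(y_i)q_i)$ and $\zeta(y_i)w_{ij}$ are integrable for every $i$ and every $j\ne i$.
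\end{proposition}

\begin{proof}
Choose a nonnegative $\kappa\in C_c^\infty(\R^d\setminus K)$ which equals one on $\supp\nabla\chi$ and on $\supp\zeta\cap\{\chi\ne1\}$. We use two small parameters. We fix $\varepsilon\in(0,\sigma/2]$ first, and $\eta\in(0,\sigma/2]$ afterwards.

\smallskip
\emph{Step 1: the multiplier.} In this step $y,k\in\R^d$ are one-particle variables and $v=\nabla\omega(k)$. Let $\varrho(y)=\omega(P(y))$. On $\supp\chi$,
\begin{equation}\label{rho}
\varrho(y)\sim|y|^2,\qquad\nabla\varrho(y)=DP(y)^Ty .
\end{equation}
Define
\[
\theta=(\varrho+t^{-\eta})^\varepsilon,\qquad F=\frac{(\varrho+t^{-\eta})^{1+\varepsilon}}{1+\varepsilon},\qquad X=\chi\theta y,
\]
and
\begin{equation}\label{mult}
b(t,y,k)=\chi(y)\big[\theta\,y\cdot(k-P(y))+F\big].
\end{equation}

By \eqref{rho}, $\nabla F=\theta DP^Ty$. This cancels the term in $\nabla_yb$ in which the derivative falls on the factor $k-P(y)$. Also by \eqref{rho},
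\[
D_y(\theta y)=\theta\Big(I+\varepsilon\,\frac{y\otimes\nabla\varrho}{\varrho+t^{-\eta}}\Big)=\theta\big(I+O(\varepsilon)\big)
\]
on $\supp\chi$, uniformly in $t$. Hence
\[
(v-y)\cdot\nabla_yb=\chi\theta\,(k-P(y))\cdot\big(I+O(\varepsilon)\big)(v-y)+O\big(\kappa(y)\la k\ra\big).
\]

Note that $\zeta\lesssim\chi\theta+\kappa$ uniformly in $t$, because $\zeta$ vanishes near $0$. For sufficiently small $\varepsilon$, \eqref{angle} therefore gives
\begin{align}
(v-y)\cdot\nabla_yb&\ge c\,\zeta q-C\kappa\la k\ra,\label{pos1}\\
n\cdot D_yX\,n&\ge c\,\zeta-C\kappa\qquad(|n|=1),\label{pos2}
\end{align}
where $q$ is the one-particle symbol in \eqref{q}. Direct differentiation also gives
\begin{equation}\label{der}
|t\pa_tb|\lesssim t^{-\eta\varepsilon}\la k\ra,\qquad|D_yX|\lesssim1,\qquad|D_y^2X|\lesssim t^\eta .
\end{equation}

We apply Lemma \ref{lembal} to
\[
a=\sum_im_i\,b(t,y_i,k_i),\qquad\text{so that}\qquad Y_i=X(t,y_i).
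\]
The operator $\Op(a)$ is a first-order differential operator with uniformly bounded coefficients. Thus $|\la\Op(a)\ra_t|\lesssim\|\psi\|^2$ for $\psi\in\cH_E$.

\smallskip
\emph{Step 2: the kinetic term.} The finitely many seminorms needed in \eqref{bal} and \eqref{garding} are $O(t^{L\eta})$, with $L$ independent of $\eta$. Take $L\eta\le1/2$. The corresponding remainders are then $\mathcal O(t^{-1/2})$. By \eqref{pos1}, \eqref{der} and \eqref{garding},
\begin{equation}\label{m1}
\begin{aligned}
\Op\big(t\pa_ta+(v-y)\cdot\nabla_ya\big)\ge{}&c\sum_i\Op(\zeta(y_i)q_i)\\
&-C\sum_i\Op(\kappa(y_i)\la k_i\ra)+\mathcal O(t^{-\eta\varepsilon}).
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3: the external potentials.} By (H2), \eqref{rho} and $2\varepsilon\le\sigma$,
\begin{equation}\label{m2}
t\,|X(t,y_i)\cdot\nabla U_i(x_i)|\lesssim\la x_i\ra^{-\sigma}\big(|x_i/t|^{2\varepsilon}+t^{-\eta\varepsilon}\big)\lesssim t^{-\eta\varepsilon}.
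\end{equation}

\smallskip
\emph{Step 4: the pair potentials.} Let $z=x_i-x_j\ne0$ and $n=z/|z|$. By \eqref{w},
\[
-t(Y_i-Y_j)\cdot\nabla W_{ij}=w_{ij}\int_0^1n\cdot D_yX\big(t,y_j+r(y_i-y_j)\big)n\,dr .
\]
Replace the integrand by the mean of its values at $r=0$ and $r=1$. By \eqref{der} and (H2), the error is at most
\[
C\la z\ra^{-\sigma}t^\eta\min(1,|z|/t)\lesssim t^{\eta-\sigma}.
\]
Since $w_{ij}$ is nonnegative and bounded, \eqref{pos2} yields
\begin{equation}\label{m3}
-t(Y_i-Y_j)\cdot\nabla W_{ij}\ge c\big(\zeta(y_i)+\zeta(y_j)\big)w_{ij}-C\big(\kappa(y_i)+\kappa(y_j)\big)-Ct^{-\sigma/2}.
\end{equation}

Insert \eqref{m1}--\eqref{m3} into \eqref{bal}, take the expectation in $\psi_t$, and integrate against $dt/t$. The terms containing $\kappa$ are integrable by Lemma \ref{lemmax}. We obtain
\[
\sup_{T\ge1}\int_1^T\Big\la\sum_i\Op(\zeta(y_i)q_i)+\sum_{i\ne j}\zeta(y_i)w_{ij}\Big\ra_t\frac{dt}t\lesssim\|\psi\|^2 .
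\]
Each summand is nonnegative up to $\mathcal O(t^{-1})$, by \eqref{garding}. Hence each is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
By \eqref{angle},
\[
|\zeta(y_i)|^2|v_i-y_i|^2\lesssim|\zeta(y_i)|^2q_i+\kappa(y_i)
\]
for a suitable $\kappa\in C_c^\infty(\R^d\setminus K)$. Apply \eqref{prod}, Lemma \ref{lemmax} and Proposition \ref{mor}.
\end{proof}

\section{Comparison of two flows}\label{s5}

\subsection{Admissible functions}

Call a real function $J\in C_c^\infty(\R^{dN})$ \emph{admissible} if, for all $i$ and $j$,
\begin{equation}\label{adm}
\nabla_{y_i}J=0\ \text{ near }\{y_i=0\},\qquad\frac{\nabla_{y_i}J}{m_i}=\frac{\nabla_{y_j}J}{m_j}\ \text{ on }\{y_i=y_j\}.
\end{equation}
These functions form an algebra.

\begin{lemma}\label{bump}
Let $O$ be a neighborhood of a point $y^0\in\R^{dN}$. There is an admissible $J$, supported in $O$, which equals one near $y^0$.
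\end{lemma}

\begin{proof}
Let $r>0$ be small. Choose a smooth $f\ge0$ on $\R^d$ which vanishes near $0$ and equals one for $|z|\ge r$. Choose a smooth $G$ with $G(0)=1$ and $G(s)=0$ for $s\ge\min_im_i$. Set
\[
J(y)=G\Big(\sum_im_if(y_i-y_i^0)\Big).
\]
On $\supp J$ we have $|y_i-y_i^0|\le r$ for all $i$. For small $r$, this support meets $\{y_i=0\}$ only if $y_i^0=0$. It meets $\{y_i=y_j\}$ only if $y_i^0=y_j^0$. Now \eqref{adm} follows from the chain rule.
\end{proof}

\subsection{Deift--Simon limits}

\begin{proposition}\label{ds}
Let $H$ and $H'$ satisfy {\rm(H1)--(H3)} with the same $H_0$, and let $J$ be admissible. Assume that $J$ vanishes near $\{y_i=0\}$ whenever $U_i\ne U_i'$, and near $\{y_i=y_j\}$ whenever $W_{ij}\ne W'_{ij}$. Then
\[
\slim_{t\to\infty}e^{\ii tH'}J(x/t)e^{-\ii tH}
\]
exists.
\end{proposition}

\begin{proof}
It suffices to prove convergence on $\psi\in\cH_E$. Choose $K$, $\chi$ and $P$ which work for both $H$ and $H'$ at energy $E+1$. Let $f\in C_c^\infty((-\infty,E+1))$ be real, with $f(H)=1$ on $\cH_E$.

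Choose a nonnegative $\zeta\in C_c^\infty(\R^d\setminus\{0\})$ such that $\zeta(y_i)=1$ on $\supp\nabla_{y_i}J$ for every $i$. Choose a nonnegative $\kappa\in C_c^\infty(\R^d\setminus K)$ such that $\kappa(y_i)=1$ whenever $y\in\supp J$ and $\chi(y_i)\ne1$.

\smallskip
\emph{Step 1: a corrected observable.} Set $a=J+a_1$, where
\begin{equation}\label{corr}
a_1=\sum_im_iY_i\cdot(k_i-P(y_i)),\qquad Y_i=D^2\omega(P(y_i))\,\frac{\nabla_{y_i}J}{m_i}.
\end{equation}
Then
\[
\nabla_{y_j}a=\big(\nabla_{y_j}J-m_jDP(y_j)^TY_j\big)+\sum_im_i(D_{y_j}Y_i)^T(k_i-P(y_i)).
\]
The first bracket vanishes where $\chi(y_j)=1$, since there $DP=D^2\omega(P)^{-1}$. It is therefore $O(\kappa(y_j))$.

On the support of $D_{y_j}Y_i$ we have $\zeta(y_i)=\zeta(y_j)=1$. There \eqref{angle} gives
\[
|v_j-y_j|\,s_i\lesssim\big(\min(s_j,1)+\kappa(y_j)\big)s_i\lesssim q_i+q_j+\kappa(y_j).
\]
For the last inequality, consider $s_i\le1$ and $s_i>1$ separately. Consequently
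\begin{equation}\label{d1}
|(v-y)\cdot\nabla_ya|\lesssim\sum_i\big(\zeta(y_i)q_i+\kappa(y_i)\big).
\end{equation}

We turn to the potentials. On $\supp Y_i$ we have $|x_i|\gtrsim t$, so $t|Y_i\cdot\nabla U_i|\lesssim t^{-\sigma}$. By \eqref{adm}, $Y_i=Y_j$ on $\{y_i=y_j\}$. Hence
\[
|Y_i-Y_j|\lesssim|y_i-y_j|\big(\zeta(y_i)+\zeta(y_j)\big),
\]
and \eqref{w} gives
\begin{equation}\label{d2}
t\,|(Y_i-Y_j)\cdot\nabla W_{ij}|\lesssim\big(\zeta(y_i)+\zeta(y_j)\big)w_{ij}.
\end{equation}
If $W_{ij}\ne W_{ij}'$, the left side is $O(t^{-\sigma})$ instead, since $|x_i-x_j|\gtrsim t$ on $\supp J$.

Define the form
\[
\cQ_t=\sum_i\Op\big(\zeta(y_i)q_i+\kappa(y_i)\big)+\sum_{i\ne j:\ W_{ij}=W_{ij}'}\zeta(y_i)w_{ij}+C_0t^{-\sigma}(1-\Delta).
\]
For large $C_0$, \eqref{garding}, \eqref{bal}, \eqref{d1} and \eqref{d2} show that
\begin{equation}\label{dom}
\cQ_t\ge0,\qquad\pm t\,\bD\Op(a)\le C\cQ_t .
\end{equation}
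By Lemma \ref{lemmax} and Proposition \ref{mor}, $\cQ_t$ is integrable for both flows at energy $E+1$.

\smallskip
\emph{Step 2: convergence of the corrected observable.} Let
\[
g(t)=f(H')e^{\ii tH'}\Op(a)\psi_t,\qquad\phi_t=e^{-\ii tH'}f(H')\phi\quad(\phi\in L^2).
\]
The operator $\Op(a)$ is a differential operator with coefficients supported in $\{x/t\in\supp J\}$. On this set
\begin{equation}\label{short}
|V-V'|\lesssim t^{-1-\sigma}.
\end{equation}
The Cauchy--Schwarz inequality for forms and \eqref{dom} give
\[
\Big|\frac d{dt}\la\phi,g(t)\ra\Big|\lesssim\frac1t\la\phi_t,\cQ_t\phi_t\ra^{1/2}\la\psi_t,\cQ_t\psi_t\ra^{1/2}+t^{-1-\sigma}\|\phi\|\|\psi\| .
\]
Integrating and taking the supremum over $\|\phi\|\le1$, we find
\[
\|g(t_2)-g(t_1)\|\lesssim\Big(\int_{t_1}^{t_2}\la\cQ_t\ra_t\frac{dt}t\Big)^{1/2}+t_1^{-\sigma}\|\psi\| .
\]
Thus $g(t)$ converges in norm.

\smallskip
\emph{Step 3: removal of the correction.} Let $u(t)=e^{\ii tH'}J\psi_t$. By \eqref{c1}, \eqref{c2} and \eqref{short},
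\[
\|u'(t)\|+\|u(t)-f(H')u(t)\|\lesssim t^{-1}\|\psi\| .
\]
Moreover $\la k\ra^{-2}a_1^2\lesssim\sum_i\zeta(y_i)q_i$. By \eqref{prod} and \eqref{garding},
\[
\|f(H')\Op(a_1)\psi_t\|^2\lesssim\|\la k\ra^{-1}\Op(a_1)\psi_t\|^2\lesssim\la\cQ_t\ra_t+t^{-1}\|\psi\|^2 .
\]
Hence $\int_1^\infty\|u-g\|^2dt/t<\infty$. As a function of $\log t$, $u-g$ is uniformly continuous: $u$ is Lipschitz, and $g$ is continuous and convergent. Therefore $u-g\to0$, and $u(t)$ converges.
\end{proof}

\subsection{The asymptotic velocity}

By Lemma \ref{bump} and the Stone--Weierstrass theorem, the admissible functions span a dense subspace of $C_0(\R^{dN})$. Proposition \ref{ds} with $H'=H$ therefore shows that
\[
J^+=\slim_{t\to\infty}e^{\ii tH}J(x/t)e^{-\ii tH}
\]
exists for every $J\in C_0(\R^{dN})$.

The map $J\mapsto J^+$ is a $*$-homomorphism. It is nondegenerate, because boundedness of $\nabla\omega$ gives $\|x\psi_t\|\le\|x\psi\|+Ct\|\psi\|$ on a dense set of $\psi$. So there is a projection-valued measure $\sE$ on $\R^{dN}$ with
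\[
J^+=\int J\,d\sE,\qquad\sE(\R^{dN})=1 .
\]
For fixed $s$ we have $\|J(x/(t+s))-J(x/t)\|\to0$. Hence $\sE$ commutes with $H$.

\section{Virial estimates}\label{s6}

\subsection{States of zero velocity}

Define
\[
B=\sum_i\big(p_i\cdot v_i-x_i\cdot\nabla U_i\big)+\sum_{i<j}w_{ij},
\]
and let $B_S$ be the corresponding operator for $h_S$. By convexity,
\begin{equation}\label{pv}
p_i\cdot v_i\ge m_i\omega(k_i).
\end{equation}

\begin{lemma}\label{vir}
If $\psi\in\cH_E\cap\Ran\sE(\{0\})$, then $T^{-1}\int_0^T\la B\ra_t\,dt\to0$ as $T\to\infty$. In particular, $\la u,Bu\ra=0$ for every eigenvector $u$ of $H$.
\end{lemma}

\begin{proof}
The assumption means that $\|\one_{\{|y|>\delta\}}\psi_t\|\to0$ for every $\delta>0$. We first note that
\begin{equation}\label{van}
\la\Op(b)\ra_t\to0\qquad\text{if }b\in\mathcal S^1\text{ is real and }b(0,k)\equiv0 .
\end{equation}
Indeed, $|b|\lesssim(\delta+G_\delta(y))\la k\ra$, where $G_\delta\ge0$ is smooth, vanishes near $0$, and equals one for $|y|\ge\delta$. So \eqref{van} follows from \eqref{garding}, \eqref{prod} and the bound on $\|\psi_t\|_{H^1}$.

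Let $J\in C_c^\infty$ be real and equal to one near $0$, and let $a=J(y)\,y\cdot p$. By \eqref{bal},
\[
\frac d{dt}\big(t\la\Op(a)\ra_t\big)=\big\la\Op\big(Jp\cdot v+(y\cdot p)(v-y)\cdot\nabla J\big)-Jx\cdot\nabla V\big\ra_t+o(1).
\]
By \eqref{van} and the boundedness of $x\cdot\nabla V$, the right side is $\la B\ra_t+o(1)$. Also $\la\Op(a)\ra_t\to0$ by \eqref{van}. Integration proves the first claim. An eigenvector lies in $\Ran\sE(\{0\})$ and has constant $\la B\ra_t$, which gives the second.
\end{proof}

The next proof combines time averaging, as in Ruelle's characterization of bound states \cite{Ru}, with a concentration-compactness splitting \cite{Li}. It needs no information on thresholds.

\begin{proposition}\label{zero}
$\sE(\{0\})=\one_{\rm pp}(H)$.
\end{proposition}

\begin{proof}
We already know that eigenvectors lie in $\Ran\sE(\{0\})$. Conversely, let $\psi\in\cH_E\cap\Ran\sE(\{0\})$. We show that the spectral measure of $H$ in the state $\psi$ is atomic. This suffices, since $\sE$ commutes with $H$.

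\smallskip
\emph{Step 1: near and far particles.} Write $\Av_n=T_n^{-1}\int_0^{T_n}dt$. Choose $T_n\to\infty$ so that the averaged distributions of all the $|x_i|$ converge vaguely on $[0,\infty)$. The limits are finite measures. We can therefore choose $R_n\to\infty$ so slowly that
\begin{equation}\label{gap}
\lim_{r\to\infty}\limsup_{n\to\infty}\Av_n\|\one_{\{r\le|x_i|\le2R_n\}}\psi_t\|^2=0\qquad(1\le i\le N).
\end{equation}

Take smooth real $\chi_0,\chi_\infty$ with $\chi_0^2+\chi_\infty^2=1$, where $\chi_0=1$ for $|z|\le1$ and $\chi_\infty=1$ for $|z|\ge2$. Put
\[
L_S=\prod_{i\in S}\chi_0(x_i/R_n)\prod_{i\notin S}\chi_\infty(x_i/R_n),\qquad\text{so that}\quad\sum_SL_S^2=1 .
\]
The Hamiltonian of the far particles is
\begin{equation}\label{gS}
g_S=\sum_{i\notin S}m_i\omega(k_i)+\sum_{i<j,\ i,j\notin S}W_{ij}\ge0 .
\end{equation}

Consider the potentials in $H-h_S-g_S$ on the support of $L_S$. For $j\notin S$, $U_j$ is uniformly small as $n\to\infty$. For $i\in S$ and $j\notin S$, the pair potential is uniformly small where $|x_i|\le r$, and the remaining region is controlled by \eqref{gap}. The same statements hold for $x_j\cdot\nabla U_j$ and $w_{ij}$. Also $\|[H_0,L_S]\|\lesssim R_n^{-1}$. Thus
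\[
\Av_n\|(L_SH-(h_S+g_S)L_S)\psi_t\|^2\to0 .
\]
By Duhamel's formula, for each fixed $s\in\R$,
\begin{equation}\label{duh}
\Av_n\|L_S\psi_{t+s}-e^{-\ii s(h_S+g_S)}L_S\psi_t\|^2\to0 .
\end{equation}

\smallskip
\emph{Step 2: the near particles are bound.} Consider the partial traces
\[
\Gamma_{S,n}=\Av_n\Tr_{\cN\setminus S}|L_S\psi_t\ra\la L_S\psi_t| .
\]
For $S=\emptyset$ these are numbers. Their position distributions are tight by \eqref{gap}, and $\Tr((1-\Delta)\Gamma_{S,n})$ is bounded. So they are precompact in trace norm. Along a subsequence, $\Gamma_{S,n}\to\Gamma_S$ for every $S$.

By \eqref{duh}, $\Gamma_S$ commutes with $e^{-\ii sh_S}$. Its eigenspaces with nonzero eigenvalue are finite dimensional. Hence
\begin{equation}\label{mix}
\Gamma_S=\sum_l\lambda_l|u_l\ra\la u_l|,\qquad\lambda_l>0,
\end{equation}
where the $u_l$ are eigenvectors of $h_S$. Lemma \ref{vir}, applied to $h_S$, gives $\Tr(B_S\Gamma_S)=0$. The operator $B_S$ has order one, and the second moments of the momenta are bounded. Therefore $\Tr(B_S\Gamma_{S,n})\to0$.

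\smallskip
\emph{Step 3: the far particles have no energy.} We localize $B$ with the $L_S$. The commutator errors are $O(R_n^{-1})$, by \eqref{prod} with $R_n$ in place of $t$. Using Step 1, \eqref{pv} and $w_{ij}\ge0$, we obtain
\[
\Av_n\la B\ra_t\ge\sum_S\Big(\Tr(B_S\Gamma_{S,n})+\sum_{i\notin S}m_i\Av_n\la L_S\psi_t,\omega(k_i)L_S\psi_t\ra\Big)+o(1).
\]
The left side tends to zero by Lemma \ref{vir}. By Step 2, each kinetic term on the right tends to zero. Thus the momenta of the far particles tend to zero in probability. Lemma \ref{lemunc} shows that their interaction energy also tends to zero. Hence
\[
\Av_n\|(e^{-\ii sg_S}-1)L_S\psi_t\|^2\le2|s|\Av_n\la L_S\psi_t,g_SL_S\psi_t\ra\to0 .
\]
Together with \eqref{duh}, this yields
\[
\la\psi,e^{-\ii sH}\psi\ra=\lim_{n\to\infty}\sum_S\Av_n\la L_S\psi_t,L_S\psi_{t+s}\ra=\sum_S\Tr\big(e^{-\ii sh_S}\Gamma_S\big).
\]
By \eqref{mix}, the right side is the Fourier transform of an atomic measure.
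\end{proof}

\subsection{States with a common velocity}

Let $\mathcal D=\{y:\ y_1=\dots=y_N\}$.

\begin{proposition}\label{diag}
If $N\ge2$ and all $U_i$ vanish, then $\sE(\mathcal D)=0$.
\end{proposition}

\begin{proof}
In this case $B\ge H_0$ by \eqref{pv}. Lemma \ref{vir} shows that $H$ has no eigenvectors, so $\sE(\{0\})=0$ by Proposition \ref{zero}. It remains to consider $\psi\in\cH_E\cap\Ran\sE(Z)$, where $Z\subset\mathcal D\setminus\{0\}$ is compact.

Let $M=\sum_im_i$ and $\bar k=M^{-1}\sum_ip_i$. The internal kinetic energy is
\[
T_0=\sum_im_i\omega(k_i)-M\omega(\bar k).
\]
By strict convexity, $T_0\ge0$, with equality only when $k_1=\dots=k_N$. Energy and total momentum are conserved, so $\la T_0+V\ra_t$ is constant.

For any $\xi\in\R^d$, convexity gives
\[
T_0\le\sum_im_i\big[\omega(k_i)-\omega(\xi)-\nabla\omega(\xi)\cdot(k_i-\xi)\big]\lesssim\sum_i|k_i-\xi|\min(|k_i-\xi|,1).
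\]
Let $J\in C_c^\infty$ satisfy $0\le J\le1$, equal one on $Z$, and be supported within a small distance $\delta$ of $Z$. Taking $\xi=P(y_1)$, we find
\[
J^2T_0\lesssim\sum_i\zeta(y_i)q_i+\delta^2
\]
for a suitable $\zeta\in C_c^\infty(\R^d\setminus\{0\})$. The implicit constant does not depend on $\delta$.

Since $(1-J)\psi_t\to0$, we have $\la T_0\ra_t=\la\Op(J^2T_0)\ra_t+o(1)$. Proposition \ref{mor} now gives $\liminf_t\la T_0\ra_t\lesssim\delta^2\|\psi\|^2$. As $\delta$ is arbitrary, $\la T_0\ra_{t_n}\to0$ along some sequence $t_n\to\infty$.

The momentum distributions are tight. By strict convexity, all differences $k_i-k_j$ therefore tend to zero in probability along $t_n$. Lemma \ref{lemunc} gives $\la V\ra_{t_n}\to0$. Thus the conserved quantity $\la T_0+V\ra_t$ is zero. Since $V\ge0$ and $T_0>0$ almost everywhere in momentum space, $\psi=0$.
\end{proof}

\section{Asymptotic completeness}\label{s7}

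\subsection{Proof of Theorem \ref{main}}

We drop the superscript $+$ on the wave operators. We write $A_t\simeq A'_t$ if $\|A_t-A'_t\|\to0$ as $t\to\infty$. Deleting potentials preserves (H1)--(H3), so Proposition \ref{ds} applies to all the Hamiltonians below.

\smallskip
\emph{Step 1: existence and orthogonality.} Let $u$ be an eigenvector of $h_S$, and let $\varphi$ be a function of the remaining variables. Under $e^{-\ii tH_S}$, the state $u\otimes\varphi$ has asymptotic velocity $0$ for $i\in S$ and $v_i$ for $i\notin S$. The latter follows from $x_i(t)=x_i+tv_i$.

Since $\nabla\omega$ is a diffeomorphism onto $\cV$, the velocities $v_i$, $i\notin S$, are nonzero and pairwise distinct outside a null set of momenta. Fix a point $y^0$ with $y_i^0=0$ for $i\in S$, whose other components are nonzero and pairwise distinct. Let $J$ be given by Lemma \ref{bump}, with small support. If the velocity support of $\varphi$ is sufficiently close to $(y_i^0)_{i\notin S}$, then
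\[
J(x/t)e^{-\ii tH_S}(u\otimes\varphi)\simeq e^{-\ii tH_S}(u\otimes\varphi).
\]
Proposition \ref{ds}, applied to the pair $(H_S,H)$, shows that $\Omega_S(u\otimes\varphi)$ exists. Such vectors span a dense subspace of $\Ran\Pi_S$. So $\Omega_S$ exists and is isometric on $\Ran\Pi_S$.

The same description of the velocities gives
\[
\Ran\Omega_S\subset\Ran\sE\big(\{y:\ y_i=0\text{ if and only if }i\in S\}\big).
\]
These sets are disjoint for different $S$, so the ranges are orthogonal.

Let $\mathcal R$ be the closed subspace $\bigoplus_S\Ran\Omega_S$. A vector $\psi$ belongs to $\mathcal R$ exactly when
\begin{equation}\label{asym}
\psi_t\simeq\sum_Se^{-\ii tH_S}\varphi_S\qquad\text{for some }\varphi_S\in\Ran\Pi_S .
\end{equation}
In that case $\varphi_S=\Omega_S^*\psi$.

\smallskip
\emph{Step 2: no external field.} Suppose that all $U_i$ vanish. We prove by induction on $N$ that $\Omega_\emptyset$ is onto. This is trivial for $N=1$.

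Let $N\ge2$ and $y^0\notin\mathcal D$. Let $H'$ be obtained from $H$ by deleting $W_{ij}$ whenever $y_i^0\ne y_j^0$. Take $J$ from Lemma \ref{bump}, with small support around $y^0$. By Proposition \ref{ds}, for every $\psi$ there is $\varphi$ with
\begin{equation}\label{split}
e^{-\ii tH}J^+\psi\simeq J(x/t)\psi_t\simeq e^{-\ii tH'}\varphi .
\end{equation}
The group $e^{-\ii tH'}$ is a tensor product of evolutions with fewer than $N$ particles each. By induction, $e^{\ii tH_0}e^{-\ii tH'}$ converges strongly. Hence $J^+\psi\in\Ran\Omega_\emptyset$.

Since $J=1$ on a neighborhood $O$ of $y^0$, we get $\Ran\sE(O)\subset\Ran\Omega_\emptyset$. Countably many such neighborhoods cover the complement of $\mathcal D$. By Proposition \ref{diag}, $\Omega_\emptyset$ is onto.

\smallskip
\emph{Step 3: the general case.} We use induction on $N$ again, the case $N=0$ being trivial. Let $y^0\ne0$ and $S_0=\{i:y_i^0=0\}$, a proper subset of $\cN$. Put $H'=h_{S_0}+g_{S_0}$, with $g_{S_0}$ as in \eqref{gS}. For $J$ from Lemma \ref{bump} with small support around $y^0$, Proposition \ref{ds} again gives \eqref{split}.

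The operator $h_{S_0}$ is asymptotically complete by induction. Every orbit of $g_{S_0}$ is asymptotically free by Step 2. Taking tensor products, we obtain
\[
e^{-\ii tH'}\varphi\simeq\sum_{S\subset S_0}e^{-\ii tH_S}\varphi_S,\qquad\varphi_S\in\Ran\Pi_S .
\]
This holds first for product vectors $\varphi$. It extends to all $\varphi$, because each map $\varphi\mapsto\varphi_S$ is a tensor product of bounded operators.

By \eqref{asym}, $J^+\psi\in\mathcal R$. The covering argument of Step 2 gives $\Ran\sE(\R^{dN}\setminus\{0\})\subset\mathcal R$. Finally, Proposition \ref{zero} gives $\Ran\sE(\{0\})=\Ran\Omega_\cN\subset\mathcal R$. Thus $\mathcal R=L^2(\R^{dN})$. \qed

\subsection{Proof of Corollary \ref{cor}}

The wave operator $\Omega_S^\pm$ intertwines $H_S$ on $\Ran\Pi_S$ with $H$. For $S\ne\cN$, this part of $H_S$ is a direct sum of free kinetic energies shifted by constants. It is absolutely continuous, because $\nabla\omega$ vanishes only at the origin. By Theorem \ref{main}, $H$ has no singular continuous spectrum.

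Moreover, both operators $\bigoplus_{S\ne\cN}\Omega_S^\pm$ map $\bigoplus_{S\ne\cN}\Ran\Pi_S$ unitarily onto $(\Ran\one_{\rm pp}(H))^\perp$. So the scattering operator is unitary. The last assertion is Step 2 above. \qed

\end{document}
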